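\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfF}{\mathbf F}
\newcommand{\calv}{\mathcal V}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rmO}{\mathrm O}
\newcommand{\rmU}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\df}{\operatorname{def}}

\title{Almost Characters and Spherical Weil Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

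\begin{document}

\begin{abstract}
Pan showed that the Weil character of a finite symplectic-orthogonal dual pair has the same coefficients in the basis of almost characters as in the basis of irreducible characters. We extend this identity to reductive groups of every type and to all spherical Weil data. These include spherical homogeneous spaces and, in large characteristic, all multiplicity free symplectic representations. On each Lusztig series the identity holds after a finite extension of the field, which cannot be avoided in general. No extension is needed for the unipotent part of a symmetric space $\bfG/\bfH$ with $\bfG$ simple and $\bfG,\bfH$ split. For classical groups we determine, for every odd $q$ and every Weil datum, exactly when the identity holds. We also deduce two conjectures of Digne and Michel for $\Sp_{2n}$ in odd characteristic.
\end{abstract}

\maketitle
\tableofcontents

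\section{Introduction}

\subsection{}
Let $\bfG$ be a reductive group over $\bfF_q$ with Frobenius map $F$. The space $\calv(\bfG)$ of class functions has two orthonormal bases, the irreducible characters $\rho_x$ and Lusztig's almost characters $R_x$. When $\bfG$ is disconnected we take all its pure inner forms together, so that $\calv(\rmO_{2n})$ consists of the class functions on $\rmO^+_{2n}(q)\sqcup\rmO^-_{2n}(q)$. In the situations considered below the two bases have the same index set (Section~3). For a character $\omega$ we write
\[
\omega=\sum_x m_x\rho_x=\sum_x\widetilde m_xR_x
\]
and ask whether
\begin{equation}\label{identity}
m_x=\widetilde m_x .
\end{equation}
The main theorem of Pan \cite{P1} is that \eqref{identity} holds for the Weil characters of $\Sp_{2n}\times\rmO_{2n'}$ and $\Sp_{2n}\times\SO_{2n'+1}$, with $q$ odd. His proof is a computation with the explicit theta correspondence. We show that the identity holds in much greater generality, including cases where no formula for the $m_x$ is available.

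\subsection{}
Fix a nontrivial additive character $\psi$ of $\bfF_q$. For a symplectic space $V$, let $\mathbf J(V)$ be the semidirect product of $\Sp(V)$ and the Heisenberg group of $V$. If $q$ is even we allow only $V=0$, so that $\mathbf J(V)=\mathbb G_a$.

A \emph{Weil datum} for $\bfG$ consists of a closed subgroup $\bfH$ and a homomorphism $\bfH\to\mathbf J(V)\times\mathbb G_m$, both defined over $\bfF_q$, together with a character $\chi$ of $\bfF_q^\times$. Over $\bfF_{q^k}$, take the product of the Heisenberg--Weil character attached to $\psi\circ\mathrm{Tr}$ and the character $\chi\circ\mathrm N$, pull it back to $\bfH$, and induce it to $\bfG$ by \eqref{ind}. We denote the result by $\omega_k$ and put $\omega=\omega_1$.

Let $\bfB$ be an $F$-stable Borel subgroup of $\bfG^0$. The datum is \emph{spherical} if
\[
\dim\Hom_{\bfB(\bfF_{q^k})}(\theta,\omega_k)
\]
is bounded, as $k$ varies and $\theta$ runs over the characters of the torus quotient of $\bfB(\bfF_{q^k})$. The following data are spherical (Subsection~\ref{sph}):
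\begin{itemize}
\item the dual pairs above;
\item all data with $V=0$ and $\bfH$ a spherical subgroup, for example symmetric spaces and the Bessel and Shalika models;
\item the Weil characters of all multiplicity free symplectic representations in the sense of Knop \cite{Kn}, in large characteristic.
\end{itemize}

Throughout, the characteristic is assumed to be good for each simple factor of exceptional type. We call $\bfG$ \emph{classical} if $q$ is odd and $\bfG$ is a direct product of groups $\GL_n$, $\rmU_n$, $\SO_{2n+1}$, $\Sp_{2n}$, $\rmO_{2n}$. Let $s$ be a semisimple element of the dual group of $\bfG^0$. The pair $(\bfG,s)$ is \emph{admissible} in either of two cases:
\begin{itemize}
\item $\bfG$ is a direct product of classical groups and connected reductive groups with connected centre, and $s$ is arbitrary;
\item $\bfG$ is any connected reductive group, and $s=1$.
\end{itemize}

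\begin{thm}\label{stable}
Let $(\bfG,s)$ be admissible, and consider a spherical Weil datum for $\bfG$. There is an integer $k_1\geq1$ such that, for every multiple $k$ of $k_1$, the character $\omega_k$ satisfies $m_x=\widetilde m_x$ for all $x$ in the geometric Lusztig series of $s$. The common value does not depend on $k$.
\end{thm}

Sphericity cannot be dropped, and $k_1$ cannot be chosen independently of $s$ (Examples~\ref{ex1} and~\ref{ex2}). The next two theorems concern the ground field itself.

\begin{thm}\label{ground}
Let $\bfG$ be a split connected reductive group with at most one simple factor of exceptional type. Consider a Weil datum for which $\dim\Hom_{\bfB(\bfF_{q^k})}(1,\omega_k)$ is independent of $k$. Then $m_x=\widetilde m_x$ for every unipotent $x$ and every $k\geq1$, and the common value does not depend on $k$.

The hypothesis holds for the permutation character of a spherical space $\bfG/\bfH$ if\/ $\bfH^0$ has a split maximal torus and $F$ acts trivially on $\pi_0(\bfH\cap\bfB')$ for each $F$-stable Borel subgroup $\bfB'$. The last condition is automatic for symmetric spaces in odd characteristic.
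\end{thm}

For a unipotent label $x$, let $\lambda(x)$ be the root of unity attached to $\rho_x$ by the eigenvalues of Frobenius. For a classical group, $\lambda(x)=\pm1$ is defined for all $x$ by \eqref{lambda}. It depends only on the defects of the symbols of $x$.

\begin{thm}\label{criterion}
Let $\mathcal F$ be a family in any Lusztig series of a classical group, or a unipotent family of a group as in Theorem~\ref{ground}. For any Weil datum, spherical or not, the following are equivalent:
\begin{enumerate}
\item $m_x=\widetilde m_x$ for all $x\in\mathcal F$;
\item $\lambda(x)=1$ for all $x\in\mathcal F$ with $m_x\neq0$.
\end{enumerate}
\end{thm}

For a dual pair, (2) is immediate from the relation between the defects of corresponding symbols. So Pan's theorem is a special case of Theorem~\ref{criterion}. This is not a new proof of it, because we use his theorem to treat the factors $\Sp_{2n}$ and $\rmO_{2n}$. Theorem~\ref{stable} for groups with connected centre and Theorem~\ref{ground} do not depend on it. We do not know whether the restriction to one exceptional factor in Theorem~\ref{ground} is necessary.

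\subsection{}
The proofs rest on Shintani descent and positivity. By theorems of Shoji and of Henniart--Wang \cite{HW}, $\widetilde m_x$ is the trace of an operator of finite order on a multiplicity space over an extension field. Hence it is bounded by the multiplicity over that field. Sphericity forces the multiplicities to stabilize. The inequality then becomes an equality, because each Fourier matrix has a positive row. To return to $\bfF_q$ we use the invariance of $\omega$ under Asai's twisting operator.

The comparison of multiplicities by Shintani descent is not new; see Kawanaka \cite{Ka} and Prasad \cite{Pr}. The formalism of commuting pairs is Deshpande's \cite{De}. We were also guided by the fact that the class of a Lagrangian algebra in a modular category is fixed by the $S$-matrix, although no categories are used below.

Among related results, multiplicities in spherical spaces are bounded in \cite{AA}, and periods of Deligne--Lusztig characters are computed in \cite{L2,Shi}. Dagan \cite{Da} studies which families contain distinguished characters of a symmetric space. The finite theta correspondence has been related to the Gan--Gross--Prasad problem in \cite{Wg} and to the Springer correspondence in \cite{MQYZ}.

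\subsection{}
Section~2 treats the descent of the characters $\omega_k$ and gives the examples of spherical data. Section~3 collects what we need about almost characters, and determines their descent and twisting for classical groups. The three theorems are proved in Section~4, which also shows what can happen when \eqref{identity} fails. Section~5 contains two applications.

\section{Shintani Descent of Weil Characters}

\subsection{Commuting pairs}
Let $\bfG$ be any linear algebraic group over $\bfF_q$. In the abstract group $\bfG\rtimes\langle F\rangle$, the elements of $\bfG F^i$ are said to have \emph{degree} $i$. For $j\geq1$, let $\calv_{i,j}(\bfG)$ be the space of complex functions on commuting pairs $(\alpha,\beta)$ of degrees $(i,j)$ which are invariant under conjugation by $\bfG$. There are finitely many orbits, and the stabilizers are finite. We put
\[
\langle f,f'\rangle=\sum_{\text{orbits }z}\frac{f(z)\overline{f'(z)}}{|\mathrm{Stab}(z)|}.
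\]
Thus $\calv_{0,k}(\bfG)$ is the sum of the spaces of class functions on the pure inner forms $\bfG^\beta$ over $\bfF_{q^k}$. In particular $\calv_{0,1}(\bfG)=\calv(\bfG)$.

The \emph{twisting operator} $\tau$ on $\calv_{0,1}$ and the \emph{Shintani descent} $\Sh_r\colon\calv_{1,r}\to\calv_{0,1}$ are given by
\[
(\tau f)(g,\beta)=f(g,g\beta),\qquad(\Sh_rf)(g,\beta)=f(\beta,g^{-1}\beta^r).
\]
They come from equivariant bijections of pairs, so they are isometries. For connected $\bfG$ they are the usual maps (cf.~\cite{De}, \cite[\S1]{DM}). Both commute with external products and with pull-back along homomorphisms. They also commute with induction from a closed $F$-stable subgroup $\bfH$, defined by
\begin{equation}\label{ind}
(\Ind f)(\alpha,\beta)=\sum_{g\bfH}f(g^{-1}\alpha g,g^{-1}\beta g).
\end{equation}
The sum is over the cosets for which both arguments lie in $\bfH\rtimes\langle F\rangle$. For example, $(\Ind1)(\cdot,F)$ is the permutation character on $(\bfG/\bfH)(\bfF_q)$.

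\subsection{Coherent systems}
For $\gamma$ of degree $r\geq1$, let $Z(\gamma)$ be its centralizer in $\bfG\rtimes\langle F\rangle$. The finite group $Z(\gamma)/\langle\gamma\rangle$ contains $\bfG^\gamma$ as a normal subgroup.

We call a sequence $\omega_k\in\calv_{0,k}(\bfG)$ a \emph{coherent system} if the following condition holds, and continues to hold when $F$ is replaced by any of its powers:
\begin{quote}
for every $r\geq1$ and every $\gamma$ of degree $r$, there is a representation of $Z(\gamma)/\langle\gamma\rangle$ whose character is $\omega_r(\cdot,\gamma)$ in degree $0$ and $(\Sh_r^{-1}\omega_1)(\cdot,\gamma)$ in degree $1$.
\end{quote}
For $r=1$, the elements $g$ and $g\gamma$ have the same image. So in that case the condition says that $\omega_1$ is a character and that
\begin{equation}\label{twistinv}
\tau\omega_1=\omega_1 .
\end{equation}

\begin{lem}\label{coherent}
The characters of a Weil datum form a coherent system. For a connected reductive group, Harish-Chandra restriction takes coherent systems to coherent systems.
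\end{lem}
\begin{proof}
For a connected group we may take $\gamma=F^r$. The characters $\psi\circ\mathrm{Tr}$ and $\chi\circ\mathrm N$ are extended by letting $F$ act trivially. For $\mathbf J(V)$ and $r\geq2$, the condition is the case $i=t=1$ of the main theorem of \cite[\S4]{HW}. That theorem also applies with $t=r+1$, and the two norm maps differ by the twisting \cite[\S3, Remark~(i)]{HW}. This gives \eqref{twistinv}, which is the case $r=1$.

External products and pull-backs clearly preserve coherence. For induction, let $Z(\gamma)$ act on the finite set $(\bfG/\bfH)^\gamma$. The stabilizer of $g\bfH$ is conjugate to the centralizer of $g^{-1}\gamma g$ in $\bfH\rtimes\langle F\rangle$. Induce the given representation from one stabilizer in each orbit, and take the direct sum. Its character in degrees $0$ and $1$ is given by \eqref{ind}. Since $\Ind$ commutes with $\Sh_r$, this is the required representation.

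Finally let $\bfL\bfU$ be an $F$-stable parabolic subgroup. On each $\calv_{i,j}$, averaging over the rational points of $\bfU$ is adjoint to pull-back from $\bfL$ followed by induction. So it commutes with the isometries $\Sh_r$. It takes the character of a representation to the character of its $\bfU^{F^r}$-invariants.
\end{proof}

Let $\rho$ be an irreducible character of $\bfG^\gamma$, with $\gamma$ of degree $r$. We say that $R\in\calv(\bfG)$ is a \emph{descent} of $\rho$ if $R$ is nonzero and is a root of unity times $\Sh_r\widetilde\rho$. Here $\widetilde\rho$ is an extension of $\rho$ to $Z(\gamma)/\langle\gamma\rangle$, regarded as an element of $\calv_{1,r}$ supported over the class of $\gamma$.

\begin{lem}\label{trace}
Let $(\omega_k)$ be a coherent system and let $R$ be a descent of $\rho$. Then
\[
|\langle\omega_1,R\rangle|\leq\langle\omega_r,\rho\rangle,
\]
with equality if the right side is $0$ or $1$.
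\end{lem}
\begin{proof}
Up to a root of unity, $\langle\omega_1,R\rangle$ equals $\langle\Sh_r^{-1}\omega_1,\widetilde\rho\rangle$. This is the trace of a degree one element of the finite group $Z(\gamma)/\langle\gamma\rangle$ on $\Hom_{\bfG^\gamma}(\rho,\omega_r)$.
\end{proof}

\subsection{Spherical data}\label{sph}
Principal series representations have bounded length. So a datum is spherical if all the $\omega_k$ are multiplicity free, as they are for the dual pairs.

Suppose next that $V=0$ and that $\bfB$ has finitely many orbits on $\bfG/\bfH$. Each orbit of $\bfB(\bfF_{q^k})$ on $(\bfG/\bfH)(\bfF_{q^k})$ contributes at most one dimension to a given eigenspace. By Lang's theorem, the number of these orbits is at most the sum of the orders of the component groups of the geometric stabilizers. So the datum is spherical.

A complex symplectic representation is called \emph{multiplicity free} if its generic orbits are coisotropic.

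\begin{prop}
Let $V$ be a symplectic representation of a split connected reductive group $\bfG$ over $\mathbb Z[1/N]$ which is multiplicity free over $\mathbb C$. In all but finitely many characteristics, the datum $\bfH=\bfG\to\Sp(V)$ is spherical.
\end{prop}
\begin{proof}
We first work over $\mathbb C$. Let $\mu\colon V\to\mathfrak g^*\simeq\mathfrak g$ be the moment map, and let $\mathfrak n$ be the Lie algebra of the unipotent radical of $\bfB$. We claim that
\[
\mu^{-1}(\mathfrak n)=\{\,v\mid\langle\xi v,v\rangle=0\text{ for all }\xi\in\mathfrak b\,\}
\]
is isotropic. By \cite[Proposition~9.1]{Kn}, the map $V/\!\!/\bfG\to\mathfrak g/\!\!/\bfG$ is finite. Hence $v$ is unstable whenever $\mu(v)$ is nilpotent.

Let $\mathcal O$ be a nilpotent orbit, with the opposite of its usual symplectic form. The graph $\Gamma$ of $\mu$ over $\mathcal O$ is the zero fibre of the moment map of $V\times\mathcal O$. By the Hilbert--Mumford criterion, $\Gamma$ is a finite union of sets
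\[
\bfG\cdot\bigl(\Gamma\cap(V^{>0}\times(\mathcal O\cap\mathfrak g^{>0}))\bigr),
\]
where the superscript denotes the positive weight spaces of a cocharacter. Both $V^{>0}$ and $\mathcal O\cap\mathfrak g^{>0}$ are isotropic \cite[\S3.3]{CG}. Subvarieties of isotropic varieties are isotropic, and so is the $\bfG$-saturation of an isotropic subvariety of the zero fibre. Thus $\Gamma$ is isotropic. Since $\mathcal O\cap\mathfrak n$ is isotropic, so is $\mu^{-1}(\mathcal O\cap\mathfrak n)$. This proves the claim.

Choose a $\bfB$-stable Lagrangian subspace $Y$ defined over $\mathbb Q$. For $\xi\in\mathfrak b$ and $y\in Y$ we have
\begin{equation}\label{affine}
\langle\xi(v+y),v+y\rangle=\langle\xi v,v\rangle+2\langle\xi v,y\rangle .
\end{equation}
So for $\bar v\in V/Y$, the linear form $c(\xi)=\langle\xi v,v\rangle$ on the stabilizer $\mathfrak b_{\bar v}$ is independent of the lift $v$. It vanishes on each semisimple $\xi$, since some lift is killed by $\xi$. Let $D$ be the $\bfB$-stable constructible set of those $\bar v$ for which $c$ vanishes on $\mathfrak n_{\bar v}$.

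If $\bar v\in D$, then $c=0$ by Jordan decomposition. By \eqref{affine}, the fibre of $\mu^{-1}(\mathfrak n)$ over $\bar v$ is then a nonempty affine space of dimension $\dim Y-\dim\bfB\bar v$. As $\dim\mu^{-1}(\mathfrak n)\leq\dim Y$, the union of the $d$-dimensional orbits in $D$ has dimension at most $d$. Hence $D$ is a finite union of $\bfB$-orbits. This is a first order statement, so it also holds in large characteristic.

In the Schr\"odinger model \cite{Ge}, the Weil representation over $\bfF_{q^k}$ is a sum of lines indexed by $(V/Y)(\bfF_{q^k})$ and permuted by $\bfB(\bfF_{q^k})$. A unipotent element $b$ fixing $\bar v$ acts on the corresponding line by $\psi(\mathrm{Tr}(\pm\frac12\langle bv,v\rangle))$. In large characteristic we may take $b=\exp\xi$ with $\xi\in\mathfrak n_{\bar v}$. Then $\langle bv,v\rangle=c(\xi)$, because $\langle\xi^jv,v\rangle=-\langle\xi^{j-1}v,\xi v\rangle=0$ for $j\geq2$. So every $\theta$-eigenvector is supported on $D$, and we conclude by counting orbits as above.
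\end{proof}

If the centre of $\bfG$ is disconnected, one can induce along a regular embedding $\bfG\subset\widetilde\bfG$. The datum remains spherical, because $\widetilde\bfG^{F^k}=\widetilde\bfB^{F^k}\bfG^{F^k}$. Theorem~\ref{stable} then applies to every series of $\widetilde\bfG$.

\section{Families and Almost Characters}

\subsection{Fourier matrices}\label{fourier}
We recall some facts from \cite[Chapters~4, 8, 11]{L1}. Let $\bfG$ be split and connected. Assume either that the centre is connected and $s$ is a rational point of a split dual torus, or that $s=1$. In the second case everything is pulled back from the adjoint group.

The series of $s$ is indexed by a set which does not change under extension of the field. This set is a disjoint union of families. Each family is a product of sets $\mathcal M(\Gamma)$, where $\Gamma$ is $(\mathbb Z/2)^d$, $\mathfrak S_3$, $\mathfrak S_4$ or $\mathfrak S_5$. An element of $\mathcal M(\Gamma)$ is a conjugacy class of pairs $(g,\sigma)$, with $\sigma$ an irreducible character of $Z_\Gamma(g)$.

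Identify $(g,\sigma)$ with the invariant function on commuting pairs of $\Gamma$ which equals $\sigma(h)$ at $(g,h)$ and vanishes when the first entry is not conjugate to $g$. Define
\[
(\Phi f)(a,b)=f(b,a),\quad(\Omega f)(a,b)=f(a,ab),\quad(Cf)(a,b)=f(a,b^{-1}).
\]
Then $C(g,\sigma)=(g,\bar\sigma)$, and $\Omega$ is diagonal with entries $\lambda(g,\sigma)=\sigma(g)/\sigma(1)$. The operator $\Phi$ is Lusztig's Fourier matrix, with entries
\begin{equation}\label{pairing}
\{(g,\sigma),(h,\sigma')\}=\sum_{c\in\Gamma,\ [g,chc^{-1}]=1}
\frac{\sigma(chc^{-1})\overline{\sigma'(c^{-1}gc)}}{|Z_\Gamma(g)||Z_\Gamma(h)|}.
\end{equation}
For the groups $\Gamma$ above it is real and commutes with $C$.

One family in $E_7$ and two in $E_8$, each with four elements, require a modification. Changing the signs of the last two almost characters, we take for them
\[
\Phi=\frac12\begin{pmatrix}1&1&-1&-1\\1&1&1&1\\-1&1&1&-1\\-1&1&-1&1\end{pmatrix},
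\qquad\Omega=\mathrm{diag}(1,1,i,-i),
\]
and $C$ interchanges the last two labels. For a product family we take tensor products. In all cases a direct computation gives
\begin{equation}\label{braid}
\Omega\,(\Phi\Omega^{-1}\Phi)\,\Omega=C\Phi,\qquad C\Omega C=\Omega^{-1}.
\end{equation}
For instance, on $\mathcal M(\Gamma)$ both sides of the first relation send $f$ to $(a,b)\mapsto f(b^{-1},a)$.

The almost characters are $R_x=\sum_yS_{xy}\rho_y$, where $S=\Phi$ or $S=C\Phi$ according to the placement of complex conjugation in one's conventions. We use the convention for which Proposition~\ref{shoji}(i) holds. The arguments below are valid for both. We need the following properties.
\begin{itemize}
\item[(F1)] $S$ is real and symmetric, and $S^2=1$.
\item[(F2)] Each family has a label $o$ such that $S_{oy}>0$ for all $y$ in the family, $\lambda(o)=1$, and $\rho_o$ is in the principal series. Its components are $(1,1)$, or the second label in the three modified families.
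\item[(F3)] For unipotent families of a group with at most one exceptional factor, $C$ fixes every label $x$ with $\lambda(x)=1$.
\end{itemize}
For (F3), note that $C=1$ and $\lambda=\pm1$ when $\Gamma=(\mathbb Z/2)^d$. In the remaining cases, a label moved by $C$ has nonreal $\lambda$.

\begin{prop}[Shoji \cite{Sh1,Sh2}, Asai \cite{As}; see also \cite{Sh3}]\label{shoji}\
\begin{enumerate}
\item[(i)] Let $\bfG$ be connected reductive with connected centre. For $r$ sufficiently divisible, each almost character $R_x$ is a descent of the irreducible character of $\bfG(\bfF_{q^r})$ with the label $x$.
\item[(ii)] For split connected $\bfG$ and unipotent $x$, we have $\tau R_x=\lambda(x)^{\pm1}R_x$. The sign depends only on conventions.
\end{enumerate}
\end{prop}

By pull-back from the adjoint group, (i) also holds for unipotent $x$ when the centre is disconnected.

\subsection{Symbols and the theta correspondence}
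Let $q$ be odd. We use symbols as in \cite[\S2]{P1}. A symbol is determined by its defect and its bi-partition. The size of the bi-partition depends only on the rank and the defect, and is at most the rank.

A label for $\rmO_{2n}$, $\Sp_{2n}$ or $\SO_{2n+1}$ is a triple $x=(x^{(0)},\Lambda^-,\Lambda^+)$. Here $x^{(0)}$ records the eigenvalues $\neq\pm1$ of $s$, with a partition for each. The defects of $(\Lambda^-,\Lambda^+)$ are respectively (even, even), (even, odd) and (odd, odd), and all odd defects are $\equiv1\pmod4$. A label over $\bfF_q$ is also a label over each extension. Put
\begin{equation}\label{lambda}
e(\Lambda)=\Bigl\lfloor\frac{\df\Lambda}2\Bigr\rfloor,\quad
\lambda(\Lambda)=(-1)^{e(\Lambda)(e(\Lambda)+1)/2},\quad
\lambda(x)=\lambda(\Lambda^-)\lambda(\Lambda^+),
\end{equation}
and write $e^\pm=e(\Lambda^\pm)$. We set $\lambda=1$ for $\GL_n$ and $\rmU_n$, where $R_x=\rho_x$, and extend $\lambda$ multiplicatively to products. For $\rmO_{2n}$, the character $\rho_x$ belongs to the form of sign $\kappa(x^{(0)})(-1)^{e^-+e^+}$, where the sign $\kappa(x^{(0)})$ is $+$ if all eigenvalues are rational.

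The family of a special symbol $Z$ consists of the symbols $\Lambda_M$ obtained by moving a set $M$ of single entries to the other row. If $\df Z=1$, then $|M|$ is required to be even. This family is an $\bfF_2$-vector space of some dimension $2d$, with the nondegenerate pairing
\[
\langle\Lambda_M,\Lambda_{M'}\rangle=|M||M'|+|M\cap M'|.
\]
Its Fourier matrix is $2^{-d}(-1)^{\langle\,,\,\rangle}$. The almost character $R_x$ is obtained from $\rho_x$ by applying this matrix to both symbols, keeping $x^{(0)}$ fixed.

Under symmetric difference we have
\[
e(\Lambda_M+\Lambda_{M'})=e(\Lambda_M)+e(\Lambda_{M'})-2e(\Lambda_{M\cap M'}),\qquad e(\Lambda_M)\equiv|M|\pmod2 .
\]
It follows that $e(e+1)/2$ modulo $2$ is a quadratic form with polar form $\langle\,,\,\rangle$. It vanishes on the span of $d$ disjoint pairs, each having one entry in each row. So the family, with its matrix and its function $\lambda$, is isomorphic to $\mathcal M((\mathbb Z/2)^d)$. Therefore \eqref{braid}, (F1) and the conclusion of (F3) hold for all families of classical groups, and (F2) holds when the group and $s$ are split.

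For partitions, $\alpha\preccurlyeq\beta$ means $\beta_1\geq\alpha_1\geq\beta_2\geq\alpha_2\geq\cdots$. Let $\Lambda$ have odd defect and bi-partition $(\alpha,\beta)$, and let $\Lambda'$ have even defect and bi-partition $(\alpha',\beta')$. We call the two symbols \emph{related} if one of the following holds:
\begin{align*}
(+)\qquad&\beta\preccurlyeq\alpha',\quad\beta'\preccurlyeq\alpha,\quad\df\Lambda'=1-\df\Lambda;\\
(-)\qquad&\alpha'\preccurlyeq\beta,\quad\alpha\preccurlyeq\beta',\quad\df\Lambda'=-1-\df\Lambda.
\end{align*}
Then $e(\Lambda')$ is $-e(\Lambda)$ or $-1-e(\Lambda)$. Since $e(\Lambda)$ is even, we get $\lambda(\Lambda)=\lambda(\Lambda')$.

The Weil character of $\Sp_{2n}\times\rmO_{2n'}$ is normalized so that the orthogonal group acts by permutations in the Schr\"odinger model. It differs from the restricted Weil character by the quadratic character of $\det^n$, so it comes from a Weil datum.

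\begin{prop}[Pan {\cite[\S4]{P1}, \cite[\S9]{P2}}]\label{pan}
For each odd $q$ and each $\psi$, the irreducible characters of these groups can be labelled so that, for all pairs $(\Sp_{2n},\rmO_{2n'})$ and $(\Sp_{2n},\SO_{2n'+1})$, the Weil character equals
\[
\sum\rho_x\otimes\rho_{x'}=\sum R_x\otimes R_{x'}.
\]
Both sums are over the following pairs, which we call partners:
\begin{itemize}
\item for $\rmO_{2n'}$: $x^{(0)}=x'^{(0)}$, $\Lambda^-=\Lambda'^-$, and $\Lambda^+$ is related to $\Lambda'^+$;
\item for $\SO_{2n'+1}$: $x^{(0)}$ is $x'^{(0)}$ with its eigenvalues negated, $\Lambda^+=\Lambda'^-$, and $\Lambda^-$ is related to $\Lambda'^+$.
\end{itemize}
\end{prop}

\begin{lem}\label{unique}
Let $\Lambda$ be a symbol of either parity, and let $\delta$ be a defect paired with $\df\Lambda$ by $(+)$ or $(-)$. There is a symbol $\Lambda'$ of defect $\delta$ which is related to $\Lambda$ and to no other symbol of the same rank as $\Lambda$.
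\end{lem}
\begin{proof}
Name the partitions of $\Lambda$ and $\Lambda'$ so that the relevant rule reads $\mu\preccurlyeq\mu'$, $\nu'\preccurlyeq\nu$. Take $\mu'=(N,\mu_1,\mu_2,\dots)$ and $\nu'=\nu$, where $N$ exceeds the rank of $\Lambda$. Then $\Lambda'$ is related to $\Lambda$.

Let $\Lambda_1$ have the same rank as $\Lambda$ and be related to $\Lambda'$. If the same rule applies, then $\Lambda_1$ has the defect of $\Lambda$, and its partitions contain $\mu$ and $\nu$. Comparing sizes gives $\Lambda_1=\Lambda$. In the other rule both inequalities are reversed. A partition of $\Lambda_1$ would then contain $\mu'$, which is too large.
\end{proof}

\subsection{Descent and twisting for classical groups}
In large characteristic, Waldspurger \cite{Wa} identified the almost characters of these groups with the characteristic functions of character sheaves. We need the following statement for all odd $q$.

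\begin{prop}\label{classical}
Let $\bfG$ be classical and let $x$ be any label.
\begin{enumerate}
\item[(i)] For $r$ sufficiently divisible, $R_x$ is a descent of the irreducible character with label $x$ over $\bfF_{q^r}$.
\item[(ii)] $\tau R_x=\lambda(x)R_x$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\bfG$ has one factor. Part (i) for $\GL_n$, $\rmU_n$ and $\SO_{2n+1}$ is Proposition~\ref{shoji}(i). For $\GL_n$ and $\rmU_n$ all centralizers are connected, so $\tau=1$.

Let $(\bfG,\bfG')$ be a dual pair, in either order, with Weil character $\omega$. Define a conjugate-linear map
\[
\Theta\colon\calv(\bfG')\to\calv(\bfG),\qquad(\Theta f)(z)=\langle\omega(z,\cdot),f\rangle .
\]
Define $\Theta_r$ on $\calv_{1,r}$ in the same way from $\Sh_r^{-1}\omega$. Since $\Sh_r$ and $\tau$ are isometries and $\tau\omega=\omega$, we have
\[
\Theta\Sh_r=\Sh_r\Theta_r,\qquad\Theta\tau=\tau\Theta .
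\]
By Lemma~\ref{unique}, we can choose the rank of $\bfG'$ and a label $x'$ whose only partner for $\bfG$ is $x$, over $\bfF_q$ and over every extension. Any defects allowed by $(\pm)$ can be prescribed for $x'$. Proposition~\ref{pan} then gives
\begin{equation}\label{transfer}
\Theta R_{x'}=R_x,\qquad\lambda(x')=\lambda(x).
\end{equation}

(i) Suppose that $\bfG'$ is connected and that $R_{x'}$ is a descent of $\rho_{x'}$, by means of an extension $\widetilde\rho_{x'}$. By Lemma~\ref{coherent}, $\Theta_r\widetilde\rho_{x'}$ is the character in degree one of the multiplicity space of $\rho_{x'}$ in the extended Weil representation. That space is an extension of $\rho_x$. Hence $R_x$ is a descent of $\rho_x$. Apply this first to $(\bfG,\bfG')=(\Sp_{2n},\SO_{2n'+1})$, and then to $(\rmO_{2n},\Sp_{2n'})$.

(ii) Let $E(\rmO;a,b)$ be the assertion that (ii) holds for all labels with $(e^-,e^+)=(a,b)$, for even orthogonal groups of every rank. Define $E(\Sp;a,b)$ and $E(\SO;a,b)$ likewise. Let $a^*$ be the even member of $\{-a,-1-a\}$. Using \eqref{transfer} in both directions, we get
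\begin{equation}\label{moves}
E(\rmO;a,b)\iff E(\Sp;a,b^*)\iff E(\SO;b^*,a^*).
\end{equation}

Next we show that
\begin{equation}\label{flip}
E(\rmO;a,b)\iff E(\rmO;-a,-b).
\end{equation}
Let $F$ define the split form of $\rmO_{2n}$, and put $\det F=1$. Then $\det\beta$ is the sign of the form defined by $\beta$. For $r$ even and sufficiently divisible, the character with label $x$ over $\bfF_{q^r}$ belongs to the form of sign $(-1)^{a+b}$. Also $\det(g^{-1}\beta^r)=\det g$. So by (i), $R_x(g,\beta)$ vanishes unless $\det g=(-1)^{a+b}$.

Let $x^{\mathrm t}$ be obtained by transposing both symbols. Transposition adds the set of all single entries, and the pairing of this set with $\Lambda$ is $e(\Lambda)$ modulo $2$. Hence $R_{x^{\mathrm t}}(g,\beta)=\kappa(x^{(0)})\det(\beta)R_x(g,\beta)$. If $\tau R_x=\lambda(x)R_x$, it follows that
\[
\tau R_{x^{\mathrm t}}=(-1)^{a+b}\lambda(x)R_{x^{\mathrm t}}=\lambda(x^{\mathrm t})R_{x^{\mathrm t}}.
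\]
This proves \eqref{flip}.

By \eqref{moves} we may interchange $2j$ and $2j-1$ in either entry of $E(\rmO;a,b)$. This lowers the absolute value of an entry which is positive and even, or negative and odd. Any other nonzero entry is brought to this form by \eqref{flip}. So all the assertions reduce to $E(\SO;0,0)$.

In that case both symbols have defect $1$, and $R_x$ is a linear combination of Deligne--Lusztig characters. It is well known that $\tau$ fixes these; here is the argument. Let $g=tu$ be a Jordan decomposition, and put $\mathbf M=Z_\bfG(t)^0$. Write $g=c^{-1}F(c)$ with $c\in\mathbf M$. Then $(\tau f)(g)=f(t\cdot cuc^{-1})$. In $\mathbf M_{\mathrm{ad}}$ the element $c^{-1}F(c)$ equals $u$. This lies in the identity component of its own centralizer, since the characteristic is good. So $u$ and $cuc^{-1}$ are conjugate under $\mathbf M_{\mathrm{ad}}^F$, and each Green function of $\mathbf M$ takes the same value at both. The Deligne--Lusztig character formula finishes the proof.
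\end{proof}

\section{Comparison of the Two Decompositions}

For a coherent system and a family, let $v_k$ be the vector of multiplicities $m_x$ in $\omega_k$. The vector of coefficients $\widetilde m_x$ is then $Sv_k$. Inequalities and absolute values of vectors are taken entry by entry.

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The argument applies to any coherent system. Put $v=v_1$. By \eqref{twistinv} and Propositions~\ref{shoji}(ii) and~\ref{classical}(ii),
\begin{equation}\label{support}
\Omega Sv=Sv .
\end{equation}
So $Sv=v$ implies $\Omega v=v$, which is (2).

By \eqref{support} and (F3), $C$ fixes $Sv$. Hence $Sv=\Phi v=C\Phi v$, and \eqref{braid} gives
\begin{equation}\label{formula}
Sv=\Omega\,(\Phi\Omega^{-1}\Phi)\,\Omega v .
\end{equation}
If $\Omega v=v$, the right side is $\Omega\Phi\Omega^{-1}\Phi v=\Omega\Phi\Phi v=v$.
\end{proof}

\subsection{Stable multiplicities}

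\begin{prop}\label{limit}
Let $(\bfG,s)$ be admissible, with $\bfG$ split and $s$ a rational point of a split dual torus. Fix a coherent system and a family in the series of $s$, and suppose that the entries $(v_k)_o$ are bounded. Then there are an integer $k_1$ and a vector $v_\infty$ such that $Sv_\infty=v_\infty$ and $v_k=v_\infty$ for all multiples $k$ of $k_1$. Moreover $|Sv_k|\leq v_\infty$ for every $k$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{trace} and Propositions~\ref{shoji}(i) and~\ref{classical}(i) over $\bfF_{q^k}$. For each $k$ we obtain an integer $r_k$ such that
\begin{equation}\label{ineq}
|Sv_k|\leq v_{kr}\qquad\text{whenever }r_k\mid r .
\end{equation}
In particular $\sum_yS_{oy}(v_k)_y\leq(v_{kr})_o$ is bounded. By (F2), the nonnegative integral vectors $v_k$ take only finitely many values.

Choose $k_0$ for which the Euclidean norm $\|v_{k_0}\|$ is maximal. Put $k_1=k_0r_{k_0}$ and $v_\infty=|Sv_{k_0}|$. If $k_1\mid k$, then $v_\infty\leq v_k$ by \eqref{ineq}, while $\|v_\infty\|=\|v_{k_0}\|\geq\|v_k\|$ by (F1). Hence $v_k=v_\infty$. Now \eqref{ineq} gives $|Sv_k|\leq v_\infty$ for every $k$.

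Taking $k=k_1$, we find that $u=v_\infty-Sv_\infty$ is nonnegative. Since $Su=-u$, we have
\[
\sum_yS_{oy}u_y=-u_o\leq0 .
\]
By (F2), $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
After a finite extension we may assume that $\bfG$ and $s$ are split. The character $\rho_o$ is in the principal series, so its multiplicity in $\omega_k$ is bounded, by sphericity and Frobenius reciprocity. Apply Lemma~\ref{coherent} and Proposition~\ref{limit} to each of the finitely many families in the series.
\end{proof}

\subsection{The identity over the ground field}

\begin{lem}\label{cuspidal}
Let $\bfG$ be as in Theorem~\ref{ground}, and not a torus. Let $u\geq0$ be a vector on a unipotent family, supported on cuspidal labels $x$ with $\lambda(x)=1$. If $(Su)_y\leq0$ whenever $\lambda(y)\neq1$, then $u=0$.
\end{lem}
\begin{proof}
By (F3), $Su=\Phi u$. We may assume that the family contains a cuspidal label. Then $\bfG$ has no factor of type $A$.

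Suppose that $\bfG$ has a factor of type $B$, $C$ or $D$. The cuspidal label of this factor is $\Lambda_M$, where $M$ is a whole row of the special symbol. (In type $D$, the sets $M$ are even and are taken modulo complements.) Let $M'$ consist of two entries of the first row. Then $\lambda(\Lambda_{M'})=-1$, and $|M\cap M'|$ is even. Let $y$ have component $\Lambda_{M'}$ in this factor and $o$ in the others. Then $\lambda(y)=-1$, and $\Phi_{yx}>0$ for every cuspidal $x$. Hence $u=0$.

Otherwise $\bfG_{\mathrm{ad}}$ is simple of exceptional type. By the tables in the appendix of \cite{L1}, the cuspidal labels with $\lambda=1$ are as follows:
\begin{itemize}
\item none in $E_6$ and $E_7$;
\item $x_1=(1,\mathrm{sgn})$ in $G_2$, where $\Gamma=\mathfrak S_3$;
\item $x_1=(1,\mathrm{sgn})$ and $x_2=((12)(34),\varepsilon)$ in $F_4$ and $E_8$, where $\Gamma=\mathfrak S_n$ with $n=4,5$, and $\varepsilon$ is a linear character.
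\end{itemize}
Take $y=((123),\sigma)$, with $\sigma$ linear and nontrivial on $(123)$. Then $\lambda(y)\neq1$, and $\{x_1,y\}>0$ by \eqref{pairing}. Also $\{x_2,y\}=0$, since no $3$-cycle commutes with a double transposition. Hence $u_{x_1}=0$.

Next take $y=((12),\sigma)$, where $\sigma$ is a linear character of $\langle(12)\rangle\times\mathfrak S_{n-2}$ with $\sigma((12))=-1$. Then $\lambda(y)=-1$. All commuting pairs formed by a double transposition and a transposition are conjugate. So $\{x_2,y\}$ is a positive multiple of $\varepsilon((12))\,\sigma((12)(34))$. One of the two choices of $\sigma$ on $\mathfrak S_{n-2}$ makes this positive. Hence $u_{x_2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ground}: Part I]
We prove the first assertion for all coherent systems, by induction on the semisimple rank. For a torus it is the hypothesis.

Let the vectors $v_k$ now be indexed by all unipotent labels. Proposition~\ref{limit} applies and provides $v_\infty$. As $F$ may be replaced by a power, it suffices to show that
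\[
u=v_\infty-Sv_1
\]
is zero, for then $v_1=Sv_\infty=v_\infty$. We know that $u\geq0$. By \eqref{support}, both $u$ and $v_\infty$ are supported on labels with $\lambda=1$. Since $Su=v_\infty-v_1$, we have $(Su)_y\leq0$ when $\lambda(y)\neq1$. By Lemma~\ref{cuspidal}, it remains to show that $u$ is supported on cuspidal labels.

Let $J$ be Harish-Chandra restriction to a proper standard Levi subgroup $\bfL$, written in the bases of unipotent characters. This matrix is nonnegative and independent of the field. It commutes with $\Omega$, because $\lambda$ depends only on the cuspidal support. It commutes with $\tau$ by the proof of Lemma~\ref{coherent}.

The restricted system on $\bfL$ is coherent and has the same spaces of Borel invariants. By induction, $Jv_1=Jv_\infty$, and this vector is fixed by $S$. It is therefore fixed by $\Omega$, by \eqref{support}. It is also fixed by $\tau$. By Proposition~\ref{shoji}(ii), $\Phi\Omega^{-1}\Phi$ is the matrix of $\tau^{\pm1}$. So \eqref{formula} yields
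\[
JSv_1=\Omega\tau^{\pm1}\Omega Jv_1=Jv_1=Jv_\infty .
\]
Thus $Ju=0$ for every such $\bfL$. As $u\geq0$, it vanishes at all noncuspidal labels.
\end{proof}

\begin{lem}\label{orbits}
Let $\bfG$ be split and connected. Let $\mathbf K$ be a connected $F$-stable subgroup which has a split maximal torus and has finitely many orbits on the flag variety $\mathcal B$ of $\bfG$. Then each of these orbits is $F$-stable.
\end{lem}
\begin{proof}
A given orbit contains a point whose stabilizer has a maximal torus $\mathbf A$ lying in the split maximal torus of $\mathbf K$. Then $\mathbf A$ is $F$-stable and split, so $\bfL=Z_\bfG(\mathbf A)$ contains a split maximal torus $\bfT$ of $\bfG$. The components of $\mathcal B^{\mathbf A}$ are copies of the flag variety of $\bfL$. Each is $F$-stable, since it contains a $\bfT$-fixed point. The connected group $\mathbf K'=Z_{\mathbf K}(\mathbf A)$ has finitely many orbits on $\mathcal B^{\mathbf A}$ \cite{Ri}.

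It suffices to show that a $\mathbf K'$-orbit $O\subset\mathcal B^{\mathbf A}$ is $F$-stable if $\mathbf A$ is a maximal torus of its stabilizers. We use descending induction on $\dim O$. An open orbit is $F$-stable. If $O$ is not open, there is a simple root of $\bfL$ such that $O$ is not dense in the union $O'$ of the projective lines of that type which meet $O$.

Take $z\in O$. Let $\ell$ be the line through $z$, and let $\mathbf N$ be the identity component of the stabilizer of $\ell$ in $\mathbf K'$. Since $O\cap\ell$ is finite, $\mathbf N$ fixes $z$. So $\mathbf A$ is a maximal torus of $\mathbf N$, and the image of $\mathbf N$ in $\mathrm{Aut}(\ell)$ is unipotent. This image is nontrivial, because there are finitely many orbits. Hence it is transitive on $\ell\smallsetminus\{z\}$.

Thus $O'\smallsetminus O$ is a single orbit of larger dimension, and $\mathbf A$ is a maximal torus of its stabilizers. It is $F$-stable by induction. As $F$ fixes the simple roots of $\bfL$, the set $O'$ is $F$-stable too, and hence so is $O$.
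\end{proof}

\begin{proof}[Proof of Theorem~\ref{ground}: Part II]
By Lemma~\ref{orbits} applied to $\bfH^0$, every $\bfB$-orbit on $\bfG/\bfH$ is $F$-stable. It has a rational point, whose stabilizer is $\bfG^F$-conjugate to $\bfH\cap\bfB'$ for an $F$-stable Borel subgroup $\bfB'$. Suppose that $F$ acts trivially on $\pi_0(\bfH\cap\bfB')$. Then, for every $k$, the $\bfB(\bfF_{q^k})$-orbits on the rational points of this orbit correspond to the conjugacy classes of that group. So their number is independent of $k$.

Now let $q$ be odd and $(\bfG^\iota)^0\subset\bfH\subset\bfG^\iota$, where $\iota$ is an involution. Write $\bfB'=\bfT'\bfU'$, with $\bfT'$ an $\iota$-stable maximal torus. Then
\[
\bfH\cap\bfB'=(\bfH\cap\bfT')\ltimes(\bfU'\cap\iota\bfU')^\iota .
\]
The second factor is connected, and $\pi_0(\bfH\cap\bfT')\subset\pi_0(\bfT'^{\iota})$ is killed by $2$. So $\pi_0(\bfH\cap\bfB')$ is a subquotient of $\bfB'/\bfU'$ which is killed by $2$. The map $F$ acts on this split torus by the $q$-th power, and hence trivially on the subquotient.
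\end{proof}

\subsection{When the identity fails}
In both examples $q$ is odd, and $\theta_{10}$ is the cuspidal unipotent character of $\Sp_4$. Its symbol has defect $-3$, so $\lambda(\theta_{10})=-1$.

\begin{exam}\label{ex1}
Let $\bfG=\Sp_4$ and $\bfH=1$. Then $\omega_k$ is the regular character, and it contains $\theta_{10}$. By Theorem~\ref{criterion}, \eqref{identity} fails on the unipotent series for every $k$.
\end{exam}

\begin{exam}\label{ex2}
Embed $\bfH=\Sp_4\times\rmO_2$ in $\bfG=\Sp_4\times\rmO_2\times\GL_1$ by $(g,g')\mapsto(g,g',\det g')$, and induce the Weil character $\omega'_k$ of the dual pair. Then
\[
\omega_k=\sum_\theta\bigl(\omega'_k\cdot(\theta\circ\det)^{-1}\bigr)\otimes\theta,
\]
where $\theta$ runs over the characters of $\bfF_{q^k}^\times$. This is multiplicity free, so the datum is spherical. The character $\omega'_k$ contains $\theta_{10}\otimes\mathrm{sgn}_{\rmO_2^-}$. If $\theta(-1)=-1$, then $\omega_k$ contains $\theta_{10}\otimes\mathbf 1_{\rmO_2^-}\otimes\theta$, for which $\lambda=-1$. So for every $k$ there is a series on which \eqref{identity} fails.
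\end{exam}

For multiplicity free data, the only possible failure is a translation of the labels. This holds in every series and without extending the field.

\begin{prop}
Let $\bfG$ be classical, and suppose that all the characters $\omega_k$ of a Weil datum are multiplicity free. The component of $\omega$ in a family $\mathcal F\simeq\bfF_2^{2d}$ is either zero or of the form
\[
\sum_{x\in L}\rho_{a+x}=\sum_{x\in L}(-1)^{\langle a,x\rangle}R_x,
\]
where $a\in\mathcal F$ and $L$ is a Lagrangian subspace on which $\lambda=1$. In the latter case \eqref{identity} holds on $\mathcal F$ if and only if the special character occurs in $\omega$.
\end{prop}
\begin{proof}
By Lemma~\ref{trace} and Proposition~\ref{classical}(i), each $|\widetilde m_x|$ is $0$ or $1$. Let $A$ and $L$ be the supports of $m$ and $\widetilde m$ in $\mathcal F$, and suppose that $a\in A$. We have
\[
\widetilde m_x=2^{-d}\sum_{y\in A}(-1)^{\langle x,y\rangle}.
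\]
Taking $x=0$ gives $|A|=2^d$, and comparing norms gives $|L|=2^d$. For $x\in L$ the function $\langle x,\cdot\rangle$ must be constant on $A$. So $A\subset a+L^\perp$. By cardinality, $L$ is a subspace and $A=a+L^\perp$. By \eqref{support}, $\lambda=1$ on $L$, and hence $L=L^\perp$. Finally, \eqref{identity} holds exactly when $a\in L$, that is, when $0\in A$.
\end{proof}

\section{Two Applications}

\subsection{Distinguished unipotent characters}

\begin{cor}
Let $\bfG/\bfH$ be a spherical space as in Theorem~\ref{ground}. For example, let it be a symmetric space in odd characteristic with $\bfG$ simple and with $\bfG$ and $\bfH^0$ split.
\begin{enumerate}
\item A unipotent representation with $\lambda\neq1$ has no nonzero $\bfH(\bfF_q)$-fixed vector.
\item If one member of a unipotent family occurs in the functions on $(\bfG/\bfH)(\bfF_q)$, then so does the special member.
\end{enumerate}
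\end{cor}
\begin{proof}
The set $\bfG(\bfF_q)/\bfH(\bfF_q)$ is an orbit in $(\bfG/\bfH)(\bfF_q)$. So (1) follows from Theorems~\ref{ground} and~\ref{criterion}.

For the special label $x$ we have $m_x=\sum_yS_{xy}m_y$. Here $S_{xy}>0$, unless $y$ has a component among the last two labels of a modified family of Subsection~\ref{fourier}. Such a label has $\lambda(y)=\pm i$, so $m_y=0$. This proves (2).
\end{proof}

\subsection{Twisting and Jordan decomposition}
Digne and Michel \cite[\S2]{DM} make two conjectures for a connected reductive group. The first is that $\tau$ preserves the span of each geometric Lusztig series. The second is that a suitable Jordan decomposition carries $\tau$ to the twisting operator on the unipotent class functions of the centralizer of $s$, taken with all its pure inner forms. It includes the assertion that the component group of this centralizer lifts to commuting elements, with $F$-stable components lifting to rational elements. They prove both conjectures in type $A_{n-1}$ with $n$ prime.

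\begin{cor}
Both conjectures hold for $\Sp_{2n}$ over every finite field of odd characteristic.
\end{cor}
\begin{proof}
Each geometric series is spanned by almost characters, so the first conjecture follows from Proposition~\ref{classical}(ii).

The centralizer of $s$ in $\SO_{2n+1}$ has the form $\bfG^{(0)}\times\rmO_{2n^-}\times\SO_{2n^++1}$, where $\bfG^{(0)}$ is a product of general linear and unitary groups. It has at most two components, so the lifting condition follows from Lang's theorem. The labelling of Proposition~\ref{pan} is a Jordan decomposition, and it sends $R_x$ to $R_{x^{(0)}}\otimes R_{\Lambda^-}\otimes R_{\Lambda^+}$. Apply Proposition~\ref{classical}(ii) to $\Sp_{2n}$ and to the centralizer. It shows that these two functions are eigenvectors of the respective twisting operators, with the same eigenvalue $\lambda(\Lambda^-)\lambda(\Lambda^+)$.
\end{proof}

\begin{thebibliography}{MQYZ}

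\bibitem[AA]{AA} A.~Aizenbud and N.~Avni, \emph{Bounds on multiplicities of spherical spaces over finite fields}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[As]{As} T.~Asai, \emph{Unipotent class functions of split special orthogonal groups $SO^+_{2n}$ over finite fields}; \emph{The unipotent class functions on the symplectic groups and the odd orthogonal groups over finite fields}; \emph{The unipotent class functions of exceptional groups over finite fields}, Comm. Algebra \textbf{12} (1984).

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Da]{Da} S.~Dagan, \emph{Lusztig families of distinguished representations for symmetric spaces}, arXiv:2611.35825.

\bibitem[De]{De} T.~Deshpande, \emph{Shintani descent for algebraic groups and almost characters of unipotent groups}, Compos. Math. \textbf{152} (2016).

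\bibitem[DM]{DM} F.~Digne and J.~Michel, \emph{Commutation of Shintani descent and Jordan decomposition}, arXiv:2007.08819.

\bibitem[Ge]{Ge} P.~G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem[HW]{HW} G.~Henniart and C.-H.~Wang, \emph{Weil representations over finite fields and Shintani lift}, J. Algebra \textbf{388} (2013), 311--323.

\bibitem[Ka]{Ka} N.~Kawanaka, \emph{On subfield symmetric spaces over a finite field}, Osaka J. Math. \textbf{28} (1991).

\bibitem[Kn]{Kn} F.~Knop, \emph{Invariant functions on symplectic representations}, J. Algebra \textbf{313} (2007).

\bibitem[L1]{L1} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton University Press, 1984.

\bibitem[L2]{L2} G.~Lusztig, \emph{Symmetric spaces over a finite field}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

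\bibitem[MQYZ]{MQYZ} J.-J.~Ma, C.~Qiu, Z.~Yun and J.~Zou, \emph{Theta correspondence and Springer correspondence}, arXiv:2512.13020.

\bibitem[P1]{P1} S.-Y.~Pan, \emph{Finite theta correspondence of almost characters}, arXiv:2208.01246.

\bibitem[P2]{P2} S.-Y.~Pan, \emph{On the unicity and the ambiguity of Lusztig parametrizations for finite classical groups}, arXiv:2206.04900.

\bibitem[Pr]{Pr} D.~Prasad, \emph{Multiplicities under basechange: finite field case}, J. Algebra \textbf{556} (2020).

\bibitem[Ri]{Ri} R.~W.~Richardson, \emph{On orbits of algebraic groups and Lie groups}, Bull. Austral. Math. Soc. \textbf{25} (1982).

\bibitem[Shi]{Shi} F.~Shi, \emph{Periods of Deligne--Lusztig characters associated to spherical varieties}, arXiv:2409.16853.

\bibitem[Sh1]{Sh1} T.~Shoji, \emph{Some generalization of Asai's result for classical groups}, Adv. Stud. Pure Math. \textbf{6} (1985).

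\bibitem[Sh2]{Sh2} T.~Shoji, \emph{Shintani descent for exceptional groups over a finite field}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987).

\bibitem[Sh3]{Sh3} T.~Shoji, \emph{Character sheaves and almost characters of reductive groups, I, II}, Adv. Math. \textbf{111} (1995).

\bibitem[Wa]{Wa} J.-L.~Waldspurger, \emph{Une conjecture de Lusztig pour les groupes classiques}, M\'em. Soc. Math. Fr. \textbf{96} (2004).

\bibitem[Wg]{Wg} Z.~Wang, \emph{Lusztig's Jordan decomposition and a finite field instance of relative Langlands duality}, arXiv:2406.17514.

\end{thebibliography}

\end{document}
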